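\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Untwisting information without the $G$-signature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized crossing change puts a full twist into a collection of strands
of a knot, equally many of which run in each direction. \.{I}nce showed that a
sequence of such moves ending at the unknot yields a $4$-manifold, with
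controlled intersection form, whose boundary is the branched double cover of
the knot. This is the source of the Heegaard Floer obstruction to untwisting
number one. We give a short and elementary proof of this theorem. Each twist
contributes two $2$-handles, and their effect on the signature is found by
viewing one Seifert surface before and after the twist.
\end{abstract}
\maketitle

\section{Introduction}

One way to gauge the complexity of a knot $K$ is to count the moves needed to
untie it. If the moves are crossing changes, the count is the
\emph{unknotting number} $u(K)$. A crossing change is a full twist on two
oppositely oriented strands. Following Mathieu and Domergue \cite{MD}, one may
allow any number of strands, provided that equally many run in each direction.
These moves are the \emph{generalized crossing changes}, and the resulting
count is the \emph{untwisting number} $tu(K)\leq u(K)$.

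In \cite{OS05}, Ozsv\'{a}th and Szab\'{o} obstruct $u(K)=1$ by means of the
correction terms of the branched double cover $\Sigma(K)$. They start from the
Montesinos trick, which exhibits $\Sigma(K)$ as a half-integer surgery. In
\cite{Ince}, \.{I}nce shows that there need be no such surgery description
when $tu(K)=1$, and proves the following substitute
\cite[Theorem 1.2]{Ince}. It is the main theorem of that paper, and our
purpose is to give it a simpler proof.

\begin{thm}\label{thm:main}
Suppose that a sequence of $p$ positive and $n$ negative generalized crossing
changes turns the knot $K$ into the unknot. Then $\Sigma(K)$ is the boundary
of a smooth $4$-manifold $W$ such that
\begin{enumerate}
\item $W$ is simply connected and $H_2(W)\cong\Z^{2n+2p}$;
\item $\sigma(W)=2n-2p+\sigma(K)$;
\item $W$ contains $n+p$ pairwise disjoint closed surfaces, $n$ of
self-intersection $+2$ and $p$ of self-intersection $-2$, whose classes are
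part of a basis of $H_2(W)$. In particular, they span a primitive sublattice.
\end{enumerate}
\end{thm}

Simple connectivity and disjointness, which \cite{Ince} obtains in the course
of its proof, have been included in the statement.

That proof follows Cochran and Lickorish \cite{CL}, Owens and Strle
\cite{OwS}, and Nagel and Owens \cite{NO}. It builds a disk bounded by $K$ in
a blown-up $4$-ball, determines the homology class of the disk and the
fundamental group of its complement, and computes the homology of the branched
double cover $W$. It then closes up $W$ in order to apply the $G$-signature
theorem, and it refers to \cite{NO} for primitivity. For knots of signature
zero, Kjuchukova, Miller, Ray and Sakall{\i} \cite{KMRS} have extended the
construction to arbitrary nullhomologous disks in punctured $\#^m\CP^2$.

In Section \ref{sec:lift}, we build $W$ by lifting the twisting circles, which
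is a classical device \cite{Rolfsen,CG}. Owens uses it for ordinary crossing
changes \cite[Lemma 3.1]{Owens}. Closest to us are Allen and Livingston
\cite[Section 4]{AL}, who use it for a single twist and obtain the signature
by quoting the general formula of Kauffman and Taylor for branched covers
\cite[Theorem 3.1]{KT}. The signature of a lifted surgery presentation is also
computed by Garoufalidis and Kricker \cite[Sections 2.2 and 3.2]{GK}. They
carry out a matrix calculation for a special presentation, constructed by
clover calculus, and rely on a Kirby-type theorem for independence of the
presentation. The surfaces in (3) are lifts of exceptional spheres, as in
\cite{OwS,NO,Ince}.

Thus we claim no novelty for the manifold, the surfaces or the signature
formula. Our contribution is the following way to reach the formula. A Seifert
surface which misses the twisting circle spans the knot both before and after
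the twist. The cover branched along that surface therefore has two
descriptions, and equating their signatures gives (2). This requires no
$G$-signature theorem, Kirby-type theorem or matrix calculation. Parts (1) and
(3) are read off from the handles. The only facts about signatures that we use
are Novikov additivity and the classical Theorem \ref{thm:seifert}, both of
which are also used in \cite{Ince}.

In Section \ref{sec:HF}, we recall how Theorem \ref{thm:main} yields
\.{I}nce's obstruction to untwisting number one. In Section \ref{sec:example},
we illustrate the obstruction by recovering $tu(10_{68})=2$ without a
computer. We do not revisit the other results of \cite{Ince}.

\medskip
\noindent\textbf{Convention.} Manifolds and surfaces are smooth, compact,
connected and oriented, and homology has integer coefficients. Branched covers
carry the lifted orientation. For $\epsilon=\pm1$, we write $\epsilon\CP^2$
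for $\CP^2$ oriented so as to have signature $\epsilon$. The right-handed
trefoil has signature $-2$.

\section{Preliminaries}

\subsection{Dehn surgery and twisting}

Let $J\subset S^3$ be a knot, let $c\subset S^3\setminus J$ be an unknot with
$\lk(J,c)=0$, and let $\epsilon=\pm1$. Attaching an $\epsilon$-framed
$2$-handle to $B^4$ along $c$ produces $B^4\#\epsilon\CP^2$. Its boundary, the
result of $\epsilon$-surgery on $c$, is again a $3$-sphere. Viewed in this new
sphere, $J$ is a knot $J'$.

\begin{defn}
The passage from $J$ to $J'$ is a \emph{generalized crossing change of sign
$\epsilon$}.
\end{defn}

This is the sign convention of \cite{Ince}. The strands of $J$ which cross a
disk bounded by $c$ receive a full twist, left-handed if $\epsilon=+1$ and
right-handed if $\epsilon=-1$; see \cite[Chapter 9]{Rolfsen}. In particular,
the move is undone by a generalized crossing change of sign $-\epsilon$.

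\subsection{Branched double covers}\label{sub:covers}

Let $R$ be a connected, properly embedded surface in a simply connected
$4$-manifold $M$. The group $\pi_1(M\setminus R)$ is normally generated by a
meridian, so it has at most one nontrivial homomorphism to $\Z/2$. Hence any
two double covers of $M$ branched along $R$ are diffeomorphic as oriented
manifolds.

A \emph{push-in} of a surface $F\subset\partial M$ is obtained by moving the
interior of $F$ slightly into a collar of $\partial M$. It is well defined up
to isotopy. If $F\subset S^3$ is a Seifert surface for $J$, we write $X_F$ for
the double cover of $B^4$ branched along a push-in of $F$, so that
$\partial X_F=\Sigma(J)$. Recall that $\sigma(J)$ is by definition the
signature of $V+V^T$, for any Seifert matrix $V$ of $J$. The following is a
Mayer--Vietoris computation; see \cite{Viro,KT,GL}.

\begin{thm}\label{thm:seifert}
If $V$ is a Seifert matrix of $F$, then $V+V^T$ represents the intersection
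form of $X_F$. In particular, $\sigma(X_F)=\sigma(J)$.
\end{thm}

We will also use Novikov additivity: when two $4$-manifolds are glued along a
boundary component, their signatures add.

\subsection{Heegaard Floer homology}

This subsection is needed only in Sections \ref{sec:HF} and
\ref{sec:example}. Let $Q$ be a negative definite symmetric $r\times r$
integer matrix of odd determinant, and put $\Gamma_Q=\Z^r/Q\Z^r$. A vector
$\xi\in\Z^r$ is \emph{characteristic} if $\xi_i\equiv Q_{ii}\pmod 2$ for all
$i$. For $g\in\Gamma_Q$, let $m_Q(g)$ be the maximum of
$(\xi^TQ^{-1}\xi+r)/4$ over the characteristic $\xi$ with $[\xi]=g$. We write
$d(Y,\mathfrak{s})$ for the correction terms of a rational homology sphere
$Y$; they change sign with the orientation of $Y$. When $|H_1(Y)|$ is odd, the
first Chern class identifies $\operatorname{Spin}^c(Y)$ with the group
$H^2(Y)$.

\begin{thm}[Ozsv\'{a}th--Szab\'{o} \cite{OS03,OS05}]\label{thm:OS}
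If $Y$ bounds a simply connected $4$-manifold with intersection form $Q$ as
above, then there is an isomorphism
$\phi\colon\Gamma_Q\to\operatorname{Spin}^c(Y)$ such that, for every
characteristic $\xi$,
\begin{equation}\label{eq:OS}
d(Y,\phi[\xi])-\frac{\xi^TQ^{-1}\xi+r}{4}\in\{0,2,4,\dots\}.
\end{equation}
If $G$ is the negative definite Goeritz matrix of a reduced alternating
diagram of $K$, then there is an isomorphism
$\psi\colon\Gamma_G\to\operatorname{Spin}^c(\Sigma(K))$ such that
$d(\Sigma(K),\psi(g))=m_G(g)$ for all $g$.
\end{thm}

\section{Lifting generalized crossing changes}\label{sec:lift}

We first treat a single twist.

\begin{prop}\label{prop:twist}
Let $J'$ be obtained from $J$ by a generalized crossing change of sign
$\epsilon$. Then there is a cobordism $Z$ from $\Sigma(J)$ to $\Sigma(J')$,
consisting of two $2$-handles, with
\[
\sigma(Z)=\sigma(J')-\sigma(J)+2\epsilon.
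\]
The interior of $Z$ contains a closed surface $T$ with $T\cdot T=2\epsilon$,
whose class in $H_2(Z,\Sigma(J))\cong\Z^2$ is the sum of the classes of the
two cores.
\end{prop}

\begin{proof}
Let $c$ be the twisting circle, and form $E=(S^3\times[0,1])\cup h$, where $h$
is an $\epsilon$-framed $2$-handle attached along $c\times\{1\}$. Since
$\lk(J,c)=0$, the framed circle $c$ lifts to two framed circles in
$\Sigma(J)$. Attach $2$-handles along them to form
\[
Z=(\Sigma(J)\times[0,1])\cup h'\cup h''.
\]
Mapping each of $h'$ and $h''$ identically onto $h$, we obtain a double cover
$\pi\colon Z\to E$ branched along the annulus $A=J\times[0,1]$. The upper
boundary of $(E,A)$ is $(S^3,J')$, so the upper boundary of $Z$ is
$\Sigma(J')$.

\begin{claim*}
We have $\sigma(J)+\sigma(Z)=\sigma(J')+2\epsilon$.
\end{claim*}

Take a Seifert surface for $J$ transverse to $c$. If it meets $c$, then, since
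$\lk(J,c)=0$, two intersection points of opposite sign are consecutive on $c$.
Tubing the surface along the arc between them removes both. By repeating this,
we obtain a Seifert surface $F$ which misses $c$, and we take the attaching
region of $h$ to be disjoint from $F$.

Let $R\subset B^4$ be a push-in of $F$. We describe the double cover of
$C=B^4\cup h$ branched along $R$ in two ways. First, $B^4$ is covered by
$X_F$, and $h$ is covered by $h'$ and $h''$. So the cover is
$X_F\cup_{\Sigma(J)}Z$.

Second, since $h$ is attached away from $F$, the surface $F$ also lies in
$\partial C$, and $R$ is also a push-in of $F$ into $C$. Under the
identification $C\cong B^4\#\epsilon\CP^2$, the surface $F$ becomes a Seifert
surface $F'$ for $J'$, and $R$ becomes a push-in of $F'$. The ball at which
the connected sum is formed lies outside a collar of the boundary. It
therefore misses this push-in and lifts to two balls in $X_{F'}$. By the
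uniqueness noted in Section \ref{sub:covers},
\begin{equation}\label{eq:two}
X_F\cup_{\Sigma(J)}Z\;\cong\;X_{F'}\,\#\,\epsilon\CP^2\,\#\,\epsilon\CP^2.
\end{equation}
Taking signatures in \eqref{eq:two} and applying Theorem \ref{thm:seifert}
proves the claim.

\begin{claim*}
There is a surface $T$ as in the statement.
\end{claim*}

Choose a disk $D\subset S^3$ bounded by $c$ which meets $J$, and does so
transversely. After corners are smoothed,
\[
S=(D\times\{\tfrac12\})\cup(c\times[\tfrac12,1])\cup(\text{core of }h)
\]
is a sphere in the interior of $E$, transverse to $A$, with
$S\cdot S=\epsilon$. The map $\pi$ is a local diffeomorphism over
$E\setminus A$, and over $A$ the image of its derivative is the tangent plane
of $A$. Hence $\pi$ is transverse to $S$. So $T=\pi^{-1}(S)$ is a closed
surface whose normal bundle is pulled back from that of $S$. The map $T\to S$
is a double cover with at least one branch point, so $T$ is connected, and the
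map has degree $2$ for the lifted orientation. Comparing Euler numbers gives
$T\cdot T=2\epsilon$. Finally, $T$ meets each of $h'$ and $h''$ exactly in its
core, and we orient the cores accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=n+p$. Reading the untwisting sequence backwards gives knots
$K_0,\dots,K_m=K$, where $K_0$ is the unknot and $K_i$ is obtained from
$K_{i-1}$ by a generalized crossing change of sign $\epsilon_i$. Reversing a
move reverses its sign, so $n$ of the $\epsilon_i$ equal $+1$ and $p$ equal
$-1$. Let $T_i\subset Z_i$ be given by Proposition \ref{prop:twist} for the
$i$th move. Since $\Sigma(K_0)=S^3$, we may set
\[
W_0=B^4,\qquad W_i=W_{i-1}\cup_{\Sigma(K_{i-1})}Z_i,\qquad W=W_m.
\]
Then $\partial W=\Sigma(K)$. Each $W_i$ is a ball with $2$-handles attached,
so it is simply connected. Novikov additivity gives
\[
\sigma(W)=\sum_{i=1}^{m}\bigl(\sigma(K_i)-\sigma(K_{i-1})+2\epsilon_i\bigr)
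=\sigma(K)+2n-2p.
\]
The surfaces $T_i$ have self-intersections $2\epsilon_i$, and they are
disjoint because they lie in the interiors of different $Z_i$. Since $Z_i$
consists of two $2$-handles and $H_1(W_{i-1})=0$, the sequence
\[
0\longrightarrow H_2(W_{i-1})\longrightarrow H_2(W_i)\longrightarrow
H_2(W_i,W_{i-1})=\Z^2\longrightarrow0
\]
is exact. The class $[T_i]$ maps to $(1,1)$; choose a class $y_i$ which maps
to $(0,1)$. Adjoining $[T_i]$ and $y_i$ to a basis of $H_2(W_{i-1})$ then
gives a basis of $H_2(W_i)$. By induction, $[T_1],y_1,\dots,[T_m],y_m$ is a
basis of $H_2(W)$.
\end{proof}

\section{The Heegaard Floer obstruction to untwisting number $1$}\label{sec:HF}

The obstruction now follows just as it does in \cite[Section 4]{Ince}. We
write $-K$ for the mirror of $K$.

\begin{cor}[\.{I}nce]\label{cor:HF}
Suppose that $\sigma(K)=0$ and that one generalized crossing change of sign
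$\pm1$ unknots $K$. Then $\pm\Sigma(K)$ bounds a simply connected $4$-manifold
with intersection form
\[
Q=\begin{pmatrix}-\frac{\det K+1}{2}&1\\ 1&-2\end{pmatrix}.
\]
If, in addition, $\pm K$ has a reduced alternating diagram with negative
definite Goeritz matrix $G$, then some isomorphism
$\theta\colon\Gamma_Q\to\Gamma_G$ satisfies
\[
m_Q(g)\leq m_G(\theta(g))\quad\text{and}\quad
m_Q(g)\equiv m_G(\theta(g))\pmod 2
\]
for all $g\in\Gamma_Q$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the manifold $\pm W$ is negative definite, and its
second homology has a basis $y,t$ with $t\cdot t=-2$. Since $W$ is simply
connected, the intersection form presents $H_1(\Sigma(K))$, so
\[
-2\,(y\cdot y)-(y\cdot t)^2=\det K.
\]
As $\det K$ is odd, so is $y\cdot t$. After adding a multiple of $t$ to $y$,
we have $y\cdot t=1$, and the form is then $Q$. Now apply Theorem
\ref{thm:OS} and take $\theta=\psi^{-1}\phi$.
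\end{proof}

\section{An example}\label{sec:example}

The equality $tu(10_{68})=2$ is verified in \cite[Section 5]{Ince}, following
\cite{OS05}, by listing correction terms and testing isomorphisms by computer.
In fact, one characteristic vector for each sign is enough.

\begin{example}
Let $K$ be the mirror of $10_{68}$. As recorded in \cite{Ince}, this
alternating knot has $\sigma(K)=0$, $\det K=57$ and $u(K)=2$, and its Goeritz
matrix and the matrix of Corollary \ref{cor:HF} are
\[
G=\begin{pmatrix}-3&1&0\\ 1&-5&3\\ 0&3&-6\end{pmatrix},\qquad
Q=\begin{pmatrix}-29&1\\ 1&-2\end{pmatrix}.
\]
By Theorem \ref{thm:OS}, every correction term of $\Sigma(K)$ has the form
$(171-N)/228$, where
\[
N=-57\,\eta^TG^{-1}\eta=21x^2+18y^2+14z^2+12xy+6xz+18yz
\]
for some $\eta=(x,y,z)$ with $x,y$ odd and $z$ even. Note that $N\geq0$ and
$N\equiv2z^2\pmod3$. For odd $k$, the vector $\xi=(k,0)$ is characteristic for
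$Q$, and $(\xi^TQ^{-1}\xi+2)/4=(114-2k^2)/228$.

Suppose that one negative generalized crossing change unknots $K$. Applying
\eqref{eq:OS} to $-\Sigma(K)$ with $k=1$ gives $N\equiv283\pmod{456}$ for some
$\eta$. Then $2z^2\equiv1\pmod3$, which is impossible.

Suppose that one positive generalized crossing change unknots $K$. Applying
\eqref{eq:OS} to $\Sigma(K)$ with $k=3$ shows that $(75-N)/228$ is a
nonnegative even integer for some $\eta$. Hence $N=75$, and so $3$ divides
$z$. The Cauchy--Schwarz inequality for the form $-G$ gives
$\eta_i^2\leq|G_{ii}|\,N/57<9$ for each $i$. Thus $z=0$ and $x,y\in\{\pm1\}$.
But then $N$ is $27$ or $51$, a contradiction.

Therefore $tu(10_{68})=tu(K)=2$.
\end{example}

\end{document}
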